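\documentclass[a4paper,11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\weakto}{\rightharpoonup}
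\renewcommand{\Re}{\operatorname{Re}}

\title{Existence and nonexistence of optimizers for the Born--Jordan concentration problem at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $L^p(\Omega)$ concentration problem for the Born--Jordan distribution in dimension $d\ge3$ at the critical exponent $p=\frac{2d}{d-2}$. Wang proved that the supremum is finite, and Stra, Svela and Trapasso left open whether it is attained. We prove that it is attained for an open and dense class of sets $\Omega$ of finite measure, as well as for all sufficiently large dilates of any set of positive finite measure. On the other hand, we construct a bounded connected open set with negligible boundary for which it is not attained. We also identify the least value of the supremum over all sets of positive measure. The main tools are a refined endpoint estimate and a profile decomposition with respect to time-frequency shifts and all linear changes of variables.
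\end{abstract}

\tableofcontents

\section{Introduction}

For $f,g\in L^2(\R^d)$ and $\tau\in(0,1)$, the $\tau$-Wigner distribution is
\[
W_\tau(f,g)(x,\xi)=\int_{\R^d}e^{-2\pi i\xi\cdot y}f(x+\tau y)\overline{g(x-(1-\tau)y)}\dd y .
\]
The value $\tau=1/2$ gives the classical Wigner distribution. Averaging over $\tau$ damps the interferences between distant components of a signal \cite{BDO10,CdGN18} and leads to the following member of Cohen's class \cite{Coh66}.

\begin{definition}
The \emph{Born--Jordan distribution} of $f\in L^2(\R^d)$ is $W_{\mathrm{BJ}}f=\int_0^1W_\tau(f,f)\dd\tau$.
\end{definition}

Given a measurable set $\Omega\subseteq\R^{2d}$, the associated concentration problem asks whether
\begin{equation}\label{eq:problem}
\sup_{\|f\|_{L^2}=1}\|W_{\mathrm{BJ}}f\|_{L^p(\Omega)}
\end{equation}
is finite and attained. Questions of this kind were studied by Nicola, Romero and Trapasso \cite{NRT23} for the ambiguity function, and by Stra, Svela and Trapasso \cite{SST25} for the Wigner distribution and for \eqref{eq:problem} with $d=1$. The case $d=2$ is solved in \cite{SST26}. In higher dimensions the following is known.

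\begin{theorem}[\cite{SST26,Wan26}]\label{thm:known}
Let $d\ge3$, $p_*=\frac{2d}{d-2}$ and $0<|\Omega|<\infty$. The supremum \eqref{eq:problem} is finite and attained for $1\le p<p_*$, and infinite for $p>p_*$. For $p=p_*$ it is finite, even when $\Omega=\R^{2d}$, but the functional is not sequentially weakly upper semicontinuous.
\end{theorem}

Finiteness at $p_*$ is due to Wang \cite{Wan26}, and the other assertions to Stra, Svela and Trapasso \cite{SST26}, who leave open the attainment at $p_*$. The existence criteria of Svela and Trapasso \cite{ST26} for Cohen's class concern bounded window operators, so they do not apply here. To our knowledge, the question had not been decided for any set $\Omega$. We show that optimizers exist for most sets, but not for all.

\subsection{Main results}

From now on $d\ge3$ and $p=\frac{2d}{d-2}$. We write $W=W_{\mathrm{BJ}}$ and
\[
\cE(\Omega)=\sup_{\|f\|_{L^2}=1}\int_\Omega|Wf|^p .
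\]
Let $\cM$ be the space of measurable sets $\Omega\subset\R^{2d}$ with $0<|\Omega|<\infty$, modulo negligible sets, with the distance $|\Omega\triangle\Omega'|$. We say that $\Omega$ has the \emph{compactness property} if every normalized maximizing sequence for $\cE(\Omega)$ is relatively compact in $L^2(\R^d)$. Since $W:L^2\to L^p$ is continuous, such a set has an optimizer.

\begin{theorem}[Generic existence]\label{thm:generic}
There is an open and dense subset of $\cM$ all of whose elements have the compactness property, and hence an optimizer.
\end{theorem}

In particular, every $\Omega\in\cM$ is a limit of smooth bounded domains having optimizers, and there are such domains of arbitrarily small measure. The next result covers concrete sets.

\begin{theorem}[Existence for large sets]\label{thm:large}
There is $\delta=\delta_d>0$ such that every $\Omega\in\cM$ with $\cE(\Omega)>\cE(\R^{2d})-\delta$ has the compactness property. This condition is satisfied
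\begin{enumerate}
\item by every $\Omega\in\cM$ containing a ball of radius $R_d$, where $R_d$ depends only on $d$;
\item by $\lambda\Omega$, for every $\Omega\in\cM$ and all $\lambda\ge\lambda_0(\Omega)$.
\end{enumerate}
\end{theorem}

In contrast with the subcritical range, some restriction on the set is necessary, and being a bounded domain is not enough.

\begin{theorem}[Nonexistence]\label{thm:domain}
For every $d\ge3$ there is a nonempty bounded connected open set $\Omega\subset\R^{2d}$ with $|\partial\Omega|=0$ for which $\cE(\Omega)$ is not attained.
\end{theorem}

Compactness is lost through the interaction of two functions living at very different scales. In the limit this interaction is described by the following sesquilinear map.

\begin{definition}\label{def:X}
For $f,g\in L^2(\R^d)$ and $t>0$ let
\[
V_t(f,g)(x,\xi)=\int_{\R^d}e^{2\pi i\xi\cdot y}f(x-ty)\overline{g(y)}\dd y,\qquad
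\cX(f,g)=\int_0^\infty V_t(f,g)\dd t,
\]
and let $\Lambda=\sup\{\|\Re\cX(f,g)\|_{L^p}^p:\|f\|_{L^2}=\|g\|_{L^2}=1\}$.
\end{definition}

We shall see that $\cX$ is well defined and that $0<\Lambda<\infty$. It was observed in \cite{SST26} that $\cE(\Omega)$ has a positive lower bound independent of $\Omega$. The best such bound is $\Lambda$.

\begin{theorem}[The least concentration value]\label{thm:least}
We have
\[
\min_{|\Omega|>0}\cE(\Omega)=\lim_{r\to0}\cE(B(0,r))=\Lambda .
\]
Moreover, every set of positive measure contains a compact set $E$ of positive measure such that $\cE(E)=\Lambda$ and $\cE(E)$ is not attained.
\end{theorem}

Table~\ref{tab:summary} collects these results. They do not classify all sets. In particular, we do not decide attainment for balls of small radius, nor for $\Omega=\R^{2d}$, which lies outside $\cM$.

\begin{table}[ht]
\caption{Attainment of \eqref{eq:problem} for $d\ge3$ and $p=\frac{2d}{d-2}$.}\label{tab:summary}
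\centering
\begin{tabular}{lll}
\toprule
Set $\Omega$ & Supremum & Reference\\
\midrule
in an open dense subset of $\cM$ & attained & Theorem~\ref{thm:generic}\\
large balls, large dilates of any set in $\cM$ & attained & Theorem~\ref{thm:large}\\
a suitable bounded domain & not attained & Theorem~\ref{thm:domain}\\
a suitable compact subset of any set in $\cM$ & minimal, not attained & Theorem~\ref{thm:least}\\
\bottomrule
\end{tabular}
\end{table}

We follow the classical route from a refined inequality to a profile decomposition \cite{Ger98,ST02}. In \cite{NRT23,SST25,SST26} the profiles move by time-frequency shifts only. At the critical exponent all dilations in $GL(d,\R)$ must be added, and a new inverse theorem is needed to see that nothing else occurs. Moreover, distinct profiles keep interacting in the limit, so splitting need not lower the functional and the usual subadditivity argument is unavailable. We use instead the fact that an escaping profile carries its own Born--Jordan distribution away from $\Omega$, which wastes a fixed amount of the total $L^p$ mass.

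The paper is arranged as follows. Section~\ref{sec:notation} fixes the notation. The refined estimate is proved in Section~\ref{sec:refined}, and the interactions of profiles are computed in Section~\ref{sec:profiles}. Theorems~\ref{thm:generic} and~\ref{thm:large} are proved in Section~\ref{sec:existence}, and Theorems~\ref{thm:domain} and~\ref{thm:least} in Section~\ref{sec:nonexistence}.

\section{Notation and known facts}\label{sec:notation}

We write $\|f\|$ for the norm of $L^2(\R^d)$ and $\|\cdot\|_q$ for $L^q$ norms. Implicit constants depend only on $d$ and on auxiliary exponents. We use
\[
T_xf=f(\cdot-x),\quad M_\xi f(y)=e^{2\pi i\xi\cdot y}f(y),\quad \pi(x,\xi)=M_\xi T_x,\quad D_Af=|\det A|^{-1/2}f(A^{-1}\cdot),
\]
with $A\in GL(d,\R)$, and $D_s=D_{sI}$ for scalars $s\ne0$. Let $\cG$ be the group of the unitary operators $c\,\pi(z)D_A$, $|c|=1$. For $\gamma=c\,\pi(x_0,\xi_0)D_A$ we have the covariance relation
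\begin{equation}\label{eq:cov}
W_\tau(\gamma f,\gamma g)(x_0+Ax,\xi_0+A^{-T}\xi)=W_\tau(f,g)(x,\xi).
\end{equation}
Let $\varphi(y)=2^{d/4}e^{-\pi|y|^2}$, whose time-frequency shifts span a dense subspace of $L^2$, and put
\[
[f]=\sup_{\gamma\in\cG}|\langle f,\gamma\varphi\rangle|\le\|f\| .
\]
Moyal's identity gives $\|Wf\|_2\le\|f\|^2$. Also $Wf\ne0$ if $f\ne0$, because the Fourier transform of $Wf$ is continuous and equals $\|f\|^2$ at the origin (it is the ambiguity function times a sinc factor, see \cite{CdGN18}).

\paragraph{The short-time Fourier transform.}
Let $\cA(f,g)(z)=\langle f,\pi(z)g\rangle$ and $\mu_f=|\cA(f,f)|^2$. Then $\|\cA(f,g)\|_\infty\le\|\cA(f,g)\|_2=\|f\|\|g\|$. Thus, if $\|f\|=1$, the function $\mu_f$ is an even probability density bounded by~$1$, which we identify with the corresponding measure. The orthogonality relations \cite{Gro01}, applied to the pairs $(f,g)$ and $(\pi(w)f,\pi(w)g)$, show that the symplectic Fourier transform of $|\cA(f,g)|^2$ is $\cA(f,f)\overline{\cA(g,g)}$. This gives the classical identities (cf.\ \cite{BDJ03})
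\begin{equation}\label{eq:selfdual}
\mu_f(a,b)=\iint\mu_f(a',b')e^{2\pi i(a\cdot b'-b\cdot a')}\dd a'\dd b',\qquad \|\cA(f,g)\|_4^4=\int\mu_f\mu_g .
\end{equation}
For $A=\operatorname{diag}(\sigma_1,\dots,\sigma_d)$ with $\sigma_i>0$ we have
\begin{equation}\label{eq:gauss}
|\cA(D_A\varphi,\varphi)(x,\xi)|=\prod_{i=1}^d\Bigl(\frac{2\sigma_i}{1+\sigma_i^2}\Bigr)^{1/2}\exp\Bigl(-\pi\frac{x_i^2+\sigma_i^2\xi_i^2}{1+\sigma_i^2}\Bigr),
\end{equation}
and a general $A$ reduces to this case by the singular value decomposition.

\paragraph{Half of the distribution.}
Let $H(f,g)=\int_0^{1/2}W_\tau(f,g)\dd\tau$, so that $Wf=2\Re H(f,f)$. Substituting $v=x-(1-\tau)y$ and $t=\tau/(1-\tau)$ gives
\[
W_\tau(f,g)(x,\xi)=(1+t)^de^{-2\pi i(1+t)x\cdot\xi}\,V_t(f,g)\bigl((1+t)(x,\xi)\bigr).
\]
Since $V_{st}(D_sf,g)(sx,\xi)=s^{-d/2}V_t(f,g)(x,\xi)$ and $2d/p=d-2$, it follows that for all $s>0$
\begin{equation}\label{eq:H}
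s^{d/p}H(D_sf,g)(sx,\xi)=\int_0^{1/s}(1+st)^{d-2}e^{-2\pi is(1+st)x\cdot\xi}\,V_t(f,g)\bigl((1+st)(x,\xi)\bigr)\dd t .
\end{equation}
The integrand has the same $L^p$ norm as $V_t(f,g)$. Direct computations give
\begin{gather}
\|V_t(f,g)\|_q=t^{d/q-d/2}N_q(t),\qquad\text{where } N_q(t)=\|\cA(f,D_{-t}g)\|_q,\label{eq:N}\\
|V_t(\pi(x_1,\xi_1)f,\pi(x_2,\xi_2)g)(x,\xi)|=|V_t(f,g)(x-x_1-tx_2,\ \xi-\xi_2-t\xi_1)|,\label{eq:shift}\\
|V_t(\varphi,\varphi)(z)|=2^{d/2}(1+t^2)^{-d/2}e^{-\pi|z|^2/(1+t^2)},\qquad \|V_t(\varphi,\varphi)\|_p=C(1+t^2)^{-1}.\label{eq:Vgauss}
\end{gather}
In particular $\cX(\varphi,\varphi)$ is continuous and is positive at the origin, so $\Lambda>0$.

\paragraph{Real interpolation.}
Let $1\le q_0<r<q_1\le\infty$ and $\alpha>0$. The discrete $J$-method for $(L^{q_0},L^{q_1})_{\theta,r}=L^r$ \cite[Chapters 3 and 5]{BL76} says that
\begin{equation}\label{eq:J}
\|h_k\|_{q_i}\le c_k2^{\alpha k(1/q_i-1/r)}\quad(i=0,1;\ k\in\Z)\qquad\Longrightarrow\qquad\Bigl\|\sum_kh_k\Bigr\|_r\lesssim\|(c_k)\|_{\ell^r}.
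\end{equation}

\paragraph{Divergent sequences.}
A sequence $\gamma_n=c_n\pi(z_n)D_{A_n}$ \emph{diverges} if $|z_n|+\|A_n\|+\|A_n^{-1}\|\to\infty$. In this case $\gamma_n\to0$ in the weak operator topology, by \eqref{eq:gauss} and density. Otherwise a subsequence converges strongly in $\cG$.

For an invertible affine map $\Theta$ of $\R^{2d}$, let $\Theta_*u=|\det\Theta|^{-1/p}u\circ\Theta^{-1}$, an isometry of $L^p$. If $\Theta_n$ leaves every compact subset of the affine group, then
\begin{equation}\label{eq:weak}
(\Theta_n)_*u\weakto0\quad\text{in }L^p(\R^{2d})\qquad\text{for all }u\in L^p(\R^{2d}).
\end{equation}
Indeed, for a ball $K$ we have $|\det\Theta|^{-1/p}|K\cap\Theta K|\le C_K\prod_i\sigma_i^{-1/p}\min\{1,\sigma_i\}$, where the $\sigma_i$ are the singular values of the linear part. If these stay in a compact subset of $(0,\infty)$, the translations diverge and $K\cap\Theta_nK$ is eventually empty.

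\section{Proofs}

\subsection{Preliminary lemmas: a refined endpoint estimate}\label{sec:refined}

The first lemma combines Lieb's use of the Hausdorff--Young and Young inequalities \cite{Lie90} with the atomic decomposition of Keel and Tao \cite{KT98}.

\begin{lemma}\label{lem:square}
For $2<q<\infty$ we have $\int_0^\infty N_q(t)^2\,\frac{\dd t}t\lesssim\|f\|^2\|g\|^2$.
\end{lemma}

\begin{proof}
Let $f^*$ be the decreasing rearrangement of $|f|$ and let $f_j$ be the restriction of $f$ to the set $\{f^*(2^j)<|f|\le f^*(2^{j-1})\}$, which has measure at most $2^j$. Then $f=\sum_jf_j$ with disjoint supports, $|f_j|\le a_j2^{-j/2}$ for $a_j=2^{j/2}f^*(2^{j-1})$, and $\sum_j a_j^2\lesssim\|f\|^2$. Decompose $g(-\cdot)=\sum_kg_k$ in the same way, with coefficients $b_k$.

Put $r=q-1=q/q'$ and $h_{jk}=|f_j|^{q'}*|g_k|^{q'}$. The Hausdorff--Young inequality in $\xi$ gives $\|\cA(f,g)\|_q^{q'}\le\|\sum_{j,k}h_{jk}\|_r$. Let $\epsilon=1-q'/2>0$. Since $1/r=q'-1$, Young's inequality gives, for $\rho\in\{1,\infty\}$,
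\[
\|h_{jk}\|_\rho\le(a_jb_k)^{q'}2^{-(j+k)q'/2+\min\{j,k\}+\max\{j,k\}/\rho}
=(a_jb_k)^{q'}2^{-\epsilon|j-k|}\,2^{\max\{j,k\}(1/\rho-1/r)} .
\]
Apply \eqref{eq:J} for each fixed $l=k-j$ and sum over $l$:
\[
\|\cA(f,g)\|_q^{q'}\lesssim\sum_l2^{-\epsilon|l|}\Bigl(\sum_j(a_jb_{j+l})^q\Bigr)^{q'/q}\le\sum_l2^{-\epsilon|l|}\Bigl(\sum_ja_j^2b_{j+l}^2\Bigr)^{q'/2}.
\]
By Jensen's inequality, $\|\cA(f,g)\|_q^2\lesssim\sum_{j,l}2^{-\epsilon|l|}a_j^2b_{j+l}^2$. If $2^{m-1}\le t^d<2^m$, the function $D_{-t}g$ has a decomposition of the same type with coefficients $\sqrt2\,b_{k-m}$. Hence $N_q(t)^2\lesssim\sum_{j,l}2^{-\epsilon|l|}a_j^2b_{j+l-m}^2$ for such $t$, and it remains to sum over $m$.
\end{proof}

For a single $t$, a large value of $N_4(t)$ does not force $[f]$ to be large, as Gaussian chirps show. The next lemma says that a large average over $t$ does. Its second step uses dependent random choice \cite{FS11} and a determinant estimate in the spirit of \cite{Gre11}.

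\begin{lemma}\label{lem:inverse}
There is $\beta_0>0$ such that $\int_1^2N_4(t)^4\dd t\lesssim\min\{[f],[g]\}^{\beta_0}$ whenever $\|f\|=\|g\|=1$.
\end{lemma}

\begin{proof}
Call the integral $\eps$; we may assume $0<\eps\le1$. Below, $C$ denotes various positive constants depending only on $d$.

\smallskip\noindent\textbf{Step 1.} \textit{An incidence bound.}
We have $\mu_{D_{-t}g}(a,b)=\mu_g(a/t,tb)$. By \eqref{eq:selfdual}, with $w=(a,b)$ and $w'=(a',b')$,
\[
\eps=\int_1^2\!\!\int\mu_f(ta,b/t)\mu_g(w)\dd w\dd t=\iint k(a\cdot b',b\cdot a')\,\mu_g(w)\mu_f(w')\dd w\dd w',
\]
where $k(u,v)=\int_1^2e^{2\pi i(ut-v/t)}\dd t$. Van der Corput's lemma, with the first derivative if $|u|\ge2|v|$ and the second otherwise, gives $|k(u,v)|\lesssim(1+|u|+|v|)^{-1/2}$. Since also $|k|\le1$, for $K=C\eps^{-2}$ the set
\[
S=\{(w,w'):|a\cdot b'|\le K,\ |b\cdot a'|\le K\}
\]
satisfies $(\mu_g\otimes\mu_f)(S)\ge\eps/2$. This statement is symmetric in $f$ and $g$, so it suffices to deduce from it that $[f]\gtrsim\eps^C$.

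\smallskip\noindent\textbf{Step 2.} \textit{The measure $\mu_f$ charges a product set of bounded volume.}
Let $N=2d+1$ and choose $w_i=(a_i,b_i)$, $1\le i\le N$, independently with law $\mu_g$. Write $S(w)$ for the sections of $S$. By Fubini's theorem and Jensen's inequality,
\[
\mathbb E\,\mu_f\Bigl(\bigcap_iS(w_i)\Bigr)=\int\mu_g(S(w'))^N\mu_f(w')\dd w'\ge(\eps/2)^N .
\]
Let $\Delta=\max_{I,J}|\det(a_i)_{i\in I}|\,|\det(b_j)_{j\in J}|$, where $I,J$ run over the $d$-element subsets of $\{1,\dots,N\}$. Almost surely $\Delta>0$. For each pair $(I,J)$ fix an index $l\notin I\cup J$. If $(I,J)$ realizes the maximum, Cramer's rule shows that $w_l$ belongs to
\[
\Bigl\{\sum_{i\in I}s_ia_i:|s_i|\le1\Bigr\}\times\Bigl\{\sum_{j\in J}s_jb_j:|s_j|\le1\Bigr\},
\]
a set of measure $4^d\Delta$ determined by the points with indices in $I\cup J$. Conditioning on these points and using $\mu_g\le1$, we get $\mathbb P(\Delta\le\eta)\le\binom Nd^24^d\eta$ for all $\eta>0$. Choose $\eta$ so that this bound equals $\frac12(\eps/2)^N$. Then some outcome has
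\[
\Delta\gtrsim\eps^N\qquad\text{and}\qquad\mu_f\Bigl(\bigcap_iS(w_i)\Bigr)\gtrsim\eps^N .
\]
The intersection lies in a product of two centred parallelepipeds, of total volume $(2K)^{2d}/\Delta$. Hence there are centred ellipsoids $E_1,E_2\subset\R^d$ with $|E_1||E_2|\lesssim\eps^{-C}$ and $\mu_f(E_1\times E_2)\gtrsim\eps^N$.

\smallskip\noindent\textbf{Step 3.} \textit{Conclusion.}
Replacing $f$ by $D_Af$ preserves $[f]$ and changes $E_1\times E_2$ into $AE_1\times A^{-T}E_2$. So we may assume that $E_1$ is the unit ball and that $E_2$ has semiaxes $\lambda_1\le\dots\le\lambda_d$ along the coordinate directions. Fix the first coordinates $u,v\in\R$ of $a,b$. By Minkowski's inequality and Moyal's identity in dimension $d-1$, the $L^2$ norm of $\cA(f,f)$ in the other variables is at most
\[
\int_\R\|f(y,\cdot)\|_2\,\|f(y-u,\cdot)\|_2\dd y\le1 .
\]
Therefore $\mu_f(E_1\times E_2)\le4\lambda_1$, and $\lambda_1\gtrsim\eps^N$. Since $\prod_i\lambda_i\lesssim\eps^{-C}$, also $\lambda_d\lesssim\eps^{-C}$. Thus $\mu_f(B(0,R))\gtrsim\eps^N$ for some $1\le R\lesssim\eps^{-C}$. Using \eqref{eq:selfdual} again and $\mu_\varphi(w)=e^{-\pi|w|^2}$, we conclude that
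\[
\eps^N\lesssim\int\mu_f\,e^{-\pi|w|^2/R^2}=R^{2d}\int\mu_f\,e^{-\pi R^2|w|^2}\le R^{2d}\|\cA(f,\varphi)\|_4^4\le R^{2d}[f]^2.\qedhere
\]
\end{proof}

The following estimate refines the $L^2$ case of Wang's bound \cite{Wan26}.

\begin{proposition}\label{prop:refined}
There is $\beta>0$ with $p(1-\beta)\ge2$ such that, for all $f,g\in L^2(\R^d)$,
\[
\|H(f,g)\|_p+\|\cX(f,g)\|_p\lesssim\min\bigl\{[f]^\beta\|f\|^{1-\beta}\|g\|,\ [g]^\beta\|g\|^{1-\beta}\|f\|\bigr\}.
\]
\end{proposition}

\begin{proof}
Let $\|f\|=\|g\|=1$, fix $2<q_0<p<q_1<\infty$, and put $c_k=\int_{2^k}^{2^{k+1}}(N_{q_0}+N_{q_1})\frac{\dd t}t$. Let $h_k$ be the contribution of $2^k\le t<2^{k+1}$ to $\cX(f,g)$, or to \eqref{eq:H} with $s=1$. By \eqref{eq:N} and $1-d/2=-d/p$, we have $\|h_k\|_{q_i}\lesssim c_k2^{dk(1/q_i-1/p)}$. So the integral defining $\cX$ converges in $L^{q_0}+L^{q_1}$, and by \eqref{eq:J} both norms are bounded by a constant times
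\[
\|(c_k)\|_{\ell^p}\le\|(c_k)\|_{\ell^2}^{2/p}\,\|(c_k)\|_{\ell^\infty}^{1-2/p}.
\]
Lemma~\ref{lem:square} gives $\|(c_k)\|_{\ell^2}\lesssim1$. Since $N_2=1$ and $N_\infty\le1$, each $N_{q_i}$ is bounded by a positive power of $N_4$. Lemma~\ref{lem:inverse}, applied to $f$ and $D_{2^k}g$, thus bounds $c_k$ by a constant times a positive power of $\min\{[f],[g]\}$, uniformly in $k$. Finally, the exponent may be decreased at will because $[f],[g]\le1$.
\end{proof}

\subsection{Preliminary lemmas: profiles and their interactions}\label{sec:profiles}

The next lemma is the Hilbert space profile decomposition of Schindler and Tintarev \cite{ST02} for the group $\cG$. We recall the short argument.

\begin{lemma}\label{lem:profiles}
Let $\limsup_n\|f_n\|\le1$. Along a subsequence, there are finitely or countably many $\phi_j\in L^2(\R^d)$ and $\gamma_n^j=\pi(x_n^j,\xi_n^j)D_{A_n^j}$, $j\ge0$, such that
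\begin{enumerate}
\item $\gamma_n^0=I$, $f_n\weakto\phi_0$, and $(\gamma_n^j)^{-1}\gamma_n^k$ diverges for $j\ne k$;
\item the masses $m_j=\|\phi_j\|^2$ satisfy $\sum_jm_j\le1$;
\item $w_n^J=f_n-\sum_{j\le J}\gamma_n^j\phi_j$ satisfies $\limsup_n\|w_n^J\|\le1$ and $\lim_J\limsup_n[w_n^J]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a weak limit $\phi_0$. Suppose that $\phi_0,\dots,\phi_J$ have been found, with $(\gamma_n^j)^{-1}w_n^J\weakto0$ for $j\le J$. Stop if $\eta_J=\limsup_n[w_n^J]$ vanishes. Otherwise, along a subsequence, choose $\gamma_n^{J+1}$ with $(\gamma_n^{J+1})^{-1}w_n^J\weakto\phi_{J+1}$ and $\|\phi_{J+1}\|\ge\eta_J/2$. For $j\le J$ the sequence $(\gamma_n^j)^{-1}\gamma_n^{J+1}$ diverges, as otherwise $\phi_{J+1}=0$. It therefore tends weakly to zero, and the inductive hypothesis persists. Since $\|w_n^J\|^2=m_{J+1}+\|w_n^{J+1}\|^2+o(1)$, the masses are summable and $\eta_J\to0$. A diagonal argument concludes the proof.
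\end{proof}

Two profiles interact on a box whose spatial side comes from the first and whose frequency side comes from the second.

\begin{lemma}\label{lem:pair}
Let $\phi,\psi\in L^2(\R^d)$, and let $\gamma_n=\pi(x_n,\xi_n)D_{A_n}$ and $\gamma_n'=\pi(x_n',\xi_n')D_{A_n'}$ be such that $\gamma_n^{-1}\gamma_n'$ diverges. Put $\Psi_n(x,\xi)=(x_n+A_nx,\ \xi_n'+(A_n')^{-T}\xi)$. Along a subsequence, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $H(\gamma_n\phi,\gamma_n'\psi)\to0$ in $L^p$.
\item The sequences
\begin{equation}\label{eq:linked}
(A_n')^{-1}A_n,\qquad a_n=(A_n')^{-1}(x_n'-x_n),\qquad b_n=A_n^T(\xi_n-\xi_n')
\end{equation}
are bounded, and $H(\gamma_n\phi,\gamma_n'\psi)-(\Psi_n)_*u\to0$ in $L^p$. Here $u(x,\xi)=\cX(F,G)(Lx,\xi)$ for some $F\in\cG\phi$, $G\in\cG\psi$ and some matrix $L$ with $|\det L|=1$.
\end{enumerate}
If $\gamma_n=\gamma_n'D_{s_n}$ with $s_n\downarrow0$, then (b) holds with $u=\cX(\phi,\psi)$.
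\end{lemma}

\begin{proof}
Write $(A_n')^{-1}A_n=s_nL_n$ with $s_n>0$ and $|\det L_n|=1$. Apply the inverse of $\pi(x_n,\xi_n')D_{A_n'}$ to both functions and use \eqref{eq:cov}. Up to unimodular factors, which we may take convergent and absorb into $\phi$, this reduces matters to
\[
\gamma_n=D_{s_n}D_{L_n}M_{b_n},\qquad\gamma_n'=T_{a_n},\qquad\Psi_n(x,\xi)=(s_nL_nx,\xi).
\]
By Proposition~\ref{prop:refined}, $H$ and $\cX$ are bounded from $L^2\times L^2$ to $L^p$. We may therefore argue by density in each of the three cases below, one of which occurs along a subsequence.

\smallskip\noindent\textbf{Case 1.} \textit{$s_n\to\infty$ or $\|L_n\|\to\infty$.}
We may assume that $\phi,\psi$ are time-frequency shifts of $\varphi$. Let $\sigma_1\le\dots\le\sigma_d$ be the singular values of $s_nL_n$. Shifts do not affect $N_p(t)$, so \eqref{eq:H} with $s=1$, \eqref{eq:N} and \eqref{eq:gauss} give
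\[
\|H(\gamma_n\phi,\gamma_n'\psi)\|_p\lesssim\int_0^1\prod_{i=1}^d\Bigl(\frac{\sigma_i}t+\frac t{\sigma_i}\Bigr)^{-1/d}\frac{\dd t}t\le\int_{-\infty}^0e^{-(|v-\log\sigma_1|+|v-\log\sigma_d|)/d}\dd v .
\]
This tends to zero, because $\sigma_d\to\infty$ or $\sigma_d/\sigma_1\to\infty$. So (a) holds.

\smallskip\noindent\textbf{Case 2.} \textit{$s_n$ is bounded, $L_n\to L$, and $|a_n|+|b_n|\to\infty$.}
We have $D_{L_n}M_{b_n}\phi=M_{b_n'}D_{L_n}\phi$ with $b_n'=L_n^{-T}b_n$, and $D_{L_n}\phi$ converges in $L^2$. It thus suffices to show that \eqref{eq:H} tends to zero in $L^p$ for $s=s_n$, $f=M_{b_n'}F$ and $g=T_{a_n}G$, where $F,G$ are fixed shifts of $\varphi$. By \eqref{eq:shift} and \eqref{eq:Vgauss}, the range $t>T$ contributes $O(1/T)$ to the norm. The range $t\le T$ is bounded pointwise by
\[
\int_0^T\Gamma\Bigl(z-\frac t{1+s_nt}\zeta_n\Bigr)\dd t,\qquad\zeta_n=(a_n,b_n'),
\]
where $\Gamma$ is a Gaussian independent of $n$. The derivative of $t/(1+s_nt)$ is bounded below on $[0,T]$. Hence the last function is bounded in $L^1$ and is $O(1/|\zeta_n|)$ in $L^\infty$, so it tends to zero in $L^p$. Again (a) holds.

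\smallskip\noindent\textbf{Case 3.} \textit{$s_n$ is bounded, $L_n\to L$, $a_n\to a$ and $b_n\to b$.}
Since $\gamma_n^{-1}\gamma_n'$ diverges, $s_n\to0$. As $s\to0$, the right-hand side of \eqref{eq:H} tends to $\cX(f,g)$ in $L^p$. For shifts of $\varphi$ this follows from \eqref{eq:Vgauss} by dominated convergence, and in general by density. This gives (b) with $F=D_LM_b\phi$ and $G=T_a\psi$, and also the last assertion.
\end{proof}

\begin{proposition}\label{prop:decouple}
Suppose that $(f_n)$ is decomposed as in Lemma~\ref{lem:profiles}, and let
\[
\Psi_n^{jk}(x,\xi)=(x_n^j+A_n^jx,\ \xi_n^k+(A_n^k)^{-T}\xi).
\]
Along a subsequence, there are a set $\cP$ of ordered pairs of indices, containing the diagonal, and functions $U_{jk}\in L^p$, $(j,k)\in\cP$, such that for arbitrary measurable sets $\Omega_n$
\begin{equation}\label{eq:decouple}
\int_{\Omega_n}|Wf_n|^p=\sum_{(j,k)\in\cP}I_n^{jk}(\Omega_n)+o(1),\qquad I_n^{jk}(\Omega)=\int_{(\Psi_n^{jk})^{-1}\Omega}|U_{jk}|^p .
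\end{equation}
Here $U_{jj}=W\phi_j$, while for $j\ne k$ we have $U_{jk}=2\Re u$, with $u$ given by Lemma~\ref{lem:pair}(b) for $\gamma_n^j\phi_j$ and $\gamma_n^k\phi_k$. Moreover, $Wf_n\to W\phi_0$ in $L^1_{\mathrm{loc}}$.
\end{proposition}

By Proposition~\ref{prop:refined} and the definition of $\Lambda$, there is $C_0=C_0(d)$ with
\begin{equation}\label{eq:U}
\|U_{jk}\|_p^p\le C_0(m_jm_k)^{p/2}\quad\text{for all }(j,k)\in\cP,\qquad\|U_{jk}\|_p^p\le2^p\Lambda(m_jm_k)^{p/2}\quad\text{if }j\ne k .
\end{equation}
So the series in \eqref{eq:decouple} has a summable majorant, and limits may be taken term by term.

\begin{proof}
By a diagonal argument we may assume that (a) or (b) of Lemma~\ref{lem:pair} holds for each pair $j\ne k$. Let $\cP$ consist of the diagonal and the pairs satisfying (b). Expand $Wf_n=2\Re H(f_n,f_n)$, and estimate the terms containing $w_n^J$ by Proposition~\ref{prop:refined}. This gives
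\begin{equation}\label{eq:expansion}
\lim_{J\to\infty}\limsup_{n\to\infty}\Bigl\|Wf_n-\sum_{(j,k)\in\cP,\ j,k\le J}(\Psi_n^{jk})_*U_{jk}\Bigr\|_p=0 .
\end{equation}

We claim that $(\Psi_n^{jk})^{-1}\Psi_n^{j'k'}$ leaves every compact set whenever $(j,k)\ne(j',k')$ are in $\cP$. Suppose that it stays in a compact set along a subsequence, and drop the index $n$. Then $(A^j)^{-1}A^{j'}$, $(A^k)^{-1}A^{k'}$ and their inverses are bounded, as are $(A^j)^{-1}(x^{j'}-x^j)$ and $(A^k)^T(\xi^{k'}-\xi^k)$. The quantities \eqref{eq:linked} are bounded for both pairs, trivially so for diagonal ones. Writing
\begin{align*}
\xi^{j'}-\xi^j&=(\xi^{j'}-\xi^{k'})+(\xi^{k'}-\xi^k)+(\xi^k-\xi^j),\\
x^{k'}-x^k&=(x^{k'}-x^{j'})+(x^{j'}-x^j)+(x^j-x^k),
\end{align*}
we see term by term that $(A^j)^T(\xi^{j'}-\xi^j)$ and $(A^k)^{-1}(x^{k'}-x^k)$ are bounded. So neither $(\gamma^j)^{-1}\gamma^{j'}$ nor $(\gamma^k)^{-1}\gamma^{k'}$ diverges, which forces $j=j'$ and $k=k'$. This proves the claim.

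By the claim and \eqref{eq:weak}, any two distinct terms $u_n,u_n'$ of the sum in \eqref{eq:expansion} satisfy $\int|u_n|^{p-1}|u_n'|\to0$. For finite sums we have $\bigl||\sum_ir_i|^p-\sum_i|r_i|^p\bigr|\le C_J\sum_{i\ne l}|r_i|^{p-1}|r_l|$, so \eqref{eq:decouple} follows from \eqref{eq:expansion} and \eqref{eq:U}. Finally, $\Psi_n^{00}$ is the identity. Hence $(\Psi_n^{jk})_*|U_{jk}|\weakto0$ for all other pairs, and these terms tend to zero in $L^1_{\mathrm{loc}}$.
\end{proof}

For $\theta\in(0,1)$ we shall use the open periodic family of slabs
\[
S_n^\theta=\{(x,\xi):n(x_1+\xi_1)\in(0,\theta)+\Z\},
\]
whose indicator functions tend to $\theta$ weakly-$*$ in $L^\infty$ as $n\to\infty$.

\begin{corollary}\label{cor:three}
\leavevmode
\begin{enumerate}
\item If $|\Omega|>0$, then $\cE(\Omega)\ge\Lambda$.
\item For every $\eps>0$ there is $c(\eps)>0$ such that $\|f\|\le1$ and $[f]\ge\eps$ imply $\|Wf\|_p^p\ge c(\eps)$.
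\item If $|K|<\infty$ and $\nu>0$, then $\int_K(\one_{S_n^\theta}-\theta)\min\{|Wf|,\nu\}^p\to0$, uniformly for $\|f\|\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) We use reciprocal scales, as was done with Gaussians in \cite{SST26}. Let $z_0$ be a density point of $\Omega$, let $\|F\|=\|G\|=1$, and put $f_n=2^{-1/2}\pi(z_0)(D_{1/n}F+D_nG)$. Then $\|f_n\|\to1$, and this is a profile decomposition with $\phi_0=0$, $U_{12}=\Re\cX(F,G)$ and $\Psi_n^{12}(z)=z_0+z/n$. Hence $I_n^{12}(\Omega)\to\|\Re\cX(F,G)\|_p^p$, and \eqref{eq:decouple} gives the claim.

(ii) Otherwise, by \eqref{eq:cov}, there are $f_n$ with $\|f_n\|\le1$, $|\langle f_n,\varphi\rangle|\ge\eps/2$ and $\|Wf_n\|_p\to0$. Their weak limit $\phi_0$ is nonzero, while \eqref{eq:decouple} gives $W\phi_0=0$. This is impossible.

(iii) By the last assertion of Proposition~\ref{prop:decouple} and dominated convergence, the functions $\one_K\min\{|Wf|,\nu\}^p$, $\|f\|\le1$, form a relatively compact subset of $L^1$. Weak-$*$ convergence is uniform on such a set.
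\end{proof}

\subsection{Proofs of existence}\label{sec:existence}

Both existence theorems rest on the following statement.

\begin{proposition}\label{prop:escape}
There is $\delta=\delta_d>0$ with this property. If $\Omega\in\cM$ does not have the compactness property, then it has a normalized maximizing sequence $(f_n)$ such that
\[
\liminf_{n\to\infty}\int_{\R^{2d}\setminus K}|Wf_n|^p\ge\delta\qquad\text{for every set }K\text{ of finite measure.}
\]
\end{proposition}

\begin{proof}
Take a maximizing sequence with no convergent subsequence and apply Proposition~\ref{prop:decouple}. Then $m_0<1$. For $j\ge1$ the maps $\Psi_n^{jj}$ preserve measure and leave every compact set. By \eqref{eq:weak}, $|K\cap\Psi_n^{jj}B|\to0$ for every ball $B$ and every $K$ of finite measure. Hence
\begin{equation}\label{eq:self}
I_n^{jj}(K)\to0\qquad(j\ge1,\ |K|<\infty).
\end{equation}
Let $\eps=\sup_{j\ge1}[\phi_j]$, with $\eps=0$ if there are no such profiles. In an off-diagonal pair at least one index is nonzero. Since $p(1-\beta)\ge2$, Proposition~\ref{prop:refined} gives $\|U_{jk}\|_p^p\lesssim\eps^{p\beta}m_jm_k$ for $j\ne k$. Also $I_n^{00}(\Omega)\le\cE(\Omega)m_0^p\le\cE(\Omega)m_0$, and $\sum_{j\ne k}m_jm_k\le2(1-m_0)$. Therefore \eqref{eq:decouple} and \eqref{eq:self} yield
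\[
\cE(\Omega)\le\cE(\Omega)m_0+C\eps^{p\beta}(1-m_0).
\]
It follows that $C\eps^{p\beta}\ge\cE(\Omega)\ge\Lambda$. So some $j\ge1$ has $[\phi_j]\ge\eps_d$, where $\eps_d>0$ depends only on $d$. By Corollary~\ref{cor:three}(ii), $\|W\phi_j\|_p^p\ge\delta:=c(\eps_d)$. Finally, $I_n^{jj}(\R^{2d}\setminus K)\to\|W\phi_j\|_p^p$ by \eqref{eq:self}, and we apply \eqref{eq:decouple} once more.
\end{proof}

\subsubsection{Large sets}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
If the compactness property fails for $\Omega$, then Proposition~\ref{prop:escape} with $K=\Omega$ gives $\cE(\R^{2d})\ge\cE(\Omega)+\delta$. This proves the first assertion.

Fix a unit vector $f$ with $\|Wf\|_p^p>\cE(\R^{2d})-\delta$. There are $R_d,\eta_d>0$ such that the integral of $|Wf|^p$ over $B(0,R_d)\setminus Z$ still exceeds $\cE(\R^{2d})-\delta$ whenever $|Z|\le\eta_d$. By covariance, $\cE(\Omega)>\cE(\R^{2d})-\delta$ as soon as $|B(z,R_d)\setminus\Omega|\le\eta_d$ for some $z$. This proves (i). For (ii), let $z_0$ be a density point of $\Omega$. Then $|B(\lambda z_0,R_d)\setminus\lambda\Omega|=\lambda^{2d}|B(z_0,R_d/\lambda)\setminus\Omega|\to0$ as $\lambda\to\infty$.
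\end{proof}

\subsubsection{Generic sets}

The idea is to enlarge a given set so that it collects a small fraction $\theta$ of nearly all the remaining $L^p$ mass of a near optimizer. A profile that escapes then loses about $\theta\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix $\Omega_0\in\cM$ and $\theta\in(0,1)$. It suffices to find $\Omega_2\in\cM$ with $|\Omega_2\triangle\Omega_0|\lesssim\theta$ such that every set in a neighbourhood of $\Omega_2$ has the compactness property. Let $\kappa=\theta\delta/5$, and define $\eta>0$ by $\eta^{p-2}=\delta/5$.

\smallskip\noindent\textbf{Step 1.} \textit{Construction.}
For $\eps>0$ put
\[
\Phi(\eps)=\sup\Bigl\{\int_{\Omega_0\cup Z}|Wf|^p+\theta\int_{(\Omega_0\cup Z)^c}|Wf|^p:\ \|f\|=1,\ |Z|\le\eps\Bigr\}.
\]
This function is bounded and monotone, so there is $\eps\in(0,\theta)$ with $\Phi(2\eps)\le\Phi(\eps)+\kappa$. Choose an admissible pair $(g,Z)$ whose value exceeds $\Phi(\eps)-\kappa$, and set
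\[
\Omega_1=\Omega_0\cup Z,\qquad K=\{|Wg|>\eta\}\setminus\Omega_1,\qquad\nu=\eps^{-1/2}.
\]
Since $\|Wg\|_2\le1$, we have $|K|\le\eta^{-2}$ and $\int_{(\Omega_1\cup K)^c}|Wg|^p\le\eta^{p-2}=\delta/5$. Therefore
\[
\int_{\Omega_1}|Wg|^p+\theta\int_K|Wg|^p>\Phi(\eps)-2\kappa .
\]
Let $\Omega_2=\Omega_1\cup(K\cap S_n^\theta)$. If $n$ is large enough, then $|\Omega_2\triangle\Omega_0|\le\theta+2\theta\eta^{-2}$, we have $\int_{\Omega_2}|Wg|^p>\Phi(\eps)-2\kappa$, and by Corollary~\ref{cor:three}(iii)
\begin{equation}\label{eq:equi}
\int_{K\cap S_n^\theta}\min\{|Wf|,\nu\}^p\le\theta\int_K\min\{|Wf|,\nu\}^p+\kappa\qquad\text{whenever }\|f\|=1 .
\end{equation}

\smallskip\noindent\textbf{Step 2.} \textit{Compactness near $\Omega_2$.}
Every $\Omega\in\cM$ close enough to $\Omega_2$ satisfies
\begin{equation}\label{eq:near}
\cE(\Omega)\ge\int_\Omega|Wg|^p>\Phi(\eps)-2\kappa,\qquad\nu^p|\Omega\setminus\Omega_2|\le\kappa .
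\end{equation}
Let $K'=\Omega\cup\Omega_1\cup K$, a set of finite measure. Given a unit vector $f$, put $h=\min\{|Wf|,\nu\}^p$. The nonnegative function $|Wf|^p-h$ vanishes outside $Z_f=\{|Wf|>\nu\}$, and $|Z_f|\le\nu^{-2}=\eps$. By \eqref{eq:equi} and \eqref{eq:near},
\begin{align*}
\int_\Omega|Wf|^p+\theta\int_{(K')^c}|Wf|^p
&\le\int_{Z_f}(|Wf|^p-h)+\int_{\Omega_1}h+\theta\int_{\Omega_1^c}h+2\kappa\\
&\le\int_{\Omega_1\cup Z_f}|Wf|^p+\theta\int_{(\Omega_1\cup Z_f)^c}|Wf|^p+2\kappa\\
&\le\Phi(2\eps)+2\kappa\le\Phi(\eps)+3\kappa .
\end{align*}
If $\Omega$ did not have the compactness property, Proposition~\ref{prop:escape} would give $\cE(\Omega)+\theta\delta\le\Phi(\eps)+3\kappa$. Since $\theta\delta=5\kappa$, this contradicts \eqref{eq:near}.
\end{proof}

\subsection{Proofs of nonexistence}\label{sec:nonexistence}

Call a uniformly bounded sequence of Borel functions $h_n$ on $\R^{2d}$ \emph{slice-null} if, for every $u\in L^1(\R^d)$,
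\[
\sup_x\Bigl|\int h_n(x,\xi)u(\xi)\dd\xi\Bigr|+\sup_\xi\Bigl|\int h_n(x,\xi)u(x)\dd x\Bigr|\to0 .
\]
We need two examples, and their sums. The first is any sequence with $|h_n|\le\one_{Z_n}$, where the slices of $Z_n$ at fixed $x$ and at fixed $\xi$ have measure tending to zero uniformly. The second is $h_n=\one_E(\one_{S_n^\theta}-\theta)$, where
\begin{equation}\label{eq:form}
E=K\cap\{x_1+\xi_1\in\Sigma\},\qquad K\text{ a cube},\quad\Sigma\text{ a finite union of intervals}.
\end{equation}
Indeed, in this case the integrals are $O(1/n)$ when $u$ is the indicator function of a box, and the general case follows by density.

\begin{lemma}\label{lem:thin}
There are $\theta_0\in(0,1)$ and $y_0>0$, depending only on $d$, with the following property. Let $E$ and $\Omega_n$ be Borel subsets of a fixed bounded set, let $\theta\in[0,1]$, and suppose that $\one_{\Omega_n}-\theta\one_E$ is slice-null.
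\begin{enumerate}
\item If $\theta\le\theta_0$, then $\limsup_n\cE(\Omega_n)\le\Lambda$.
\item If $\Omega_n\subseteq E$, then $\limsup_n\cE(\Omega_n)\le\max\{\Lambda,\ \cE(E)-(1-\theta)y_0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=\limsup_n\cE(\Omega_n)$. Along a subsequence choose unit vectors with $\int_{\Omega_n}|Wf_n|^p\to\ell$, and apply Proposition~\ref{prop:decouple}. Split the series in \eqref{eq:decouple} as $Y_n+Y_n'$, where $Y_n$ collects the pairs having an index equal to $0$.

The map $\Psi_n^{j0}$ leaves $\xi$ unchanged, and $\Psi_n^{0k}$ leaves $x$ unchanged. Integrate first in the unchanged variable. The slice-null condition and dominated convergence give $Y_n(\Omega_n)=\theta Y_n(E)+o(1)$. Passing to a subsequence, we have $Y_n(E)\to y$, where $y\le2C_0m_0^{p/2}$ by \eqref{eq:U}.

Next we bound $Y_n'$. We may assume that, for each $j\ge1$, each of the sequences $\|A_n^j\|+|x_n^j|$ and $\|(A_n^j)^{-1}\|+|\xi_n^j|$ is bounded or tends to infinity. Let $\mathcal J_1$ and $\mathcal J_2$ be the sets of $j\ge1$ for which the first, respectively the second, is bounded. They are disjoint, because $\gamma_n^j$ diverges. If $j\notin\mathcal J_1$, then for every $R$ the set $\{x:|x_n^j+A_n^jx|\le R\}$ meets any fixed ball in a set of measure tending to zero. So $I_n^{jk}(\Omega_n)\to0$, and the same holds if $k\notin\mathcal J_2$. By \eqref{eq:U},
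\[
\limsup_nY_n'(\Omega_n)\le2^p\Lambda\Bigl(\sum_{j\in\mathcal J_1}m_j\Bigr)^{p/2}\Bigl(\sum_{k\in\mathcal J_2}m_k\Bigr)^{p/2}\le\Lambda(1-m_0)^p .
\]
Altogether,
\begin{equation}\label{eq:thin}
\ell\le\theta y+\Lambda(1-m_0).
\end{equation}
Since $y\le2C_0m_0$, assertion (i) follows with $\theta_0=\min\{1/2,\Lambda/(2C_0)\}$.

For (ii), define $y_0$ by $y_0^{1-2/p}(2C_0)^{2/p}=\Lambda$. If $y\le y_0$, then $y\le y_0^{1-2/p}y^{2/p}\le\Lambda m_0$, and \eqref{eq:thin} gives $\ell\le\Lambda$. If $y>y_0$, we use $Y_n'(\Omega_n)\le Y_n'(E)$ and \eqref{eq:decouple} for $E$ to get $\ell\le\cE(E)-(1-\theta)y$.
\end{proof}

\subsubsection{The least value and compact counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:least}]
Corollary~\ref{cor:three}(i) and Lemma~\ref{lem:thin}(i) with $\theta=0$ show that $\cE(B(0,r))\to\Lambda$ as $r\to0$, and that $\Lambda$ is the infimum of $\cE$ over sets of positive measure.

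Let $\eta_k=2^{-k-2}$. We construct decreasing compact sets $E_k$ of the form \eqref{eq:form} and of positive measure, such that
\begin{gather}
\cE(E_k)\le\Lambda+y_0\eta_k^2,\qquad|E_{k+1}|\ge(1-2\eta_k)|E_k|,\label{eq:Ek1}\\
\int_{E_k\setminus E_{k+1}}|Wf|^p\ge\eta_k\int_{E_k}\min\{|Wf|,1\}^p-\eta_k^2\qquad\text{whenever }\|f\|=1 .\label{eq:Ek2}
\end{gather}
Take for $E_0$ a sufficiently small closed cube. Given $E_k$, Lemma~\ref{lem:thin}(ii) with $\theta=1-\eta_k$ gives $\limsup_n\cE(E_k\setminus S_n^{\eta_k})\le\Lambda$. By this and Corollary~\ref{cor:three}(iii), we can take $E_{k+1}=E_k\setminus S_n^{\eta_k}$ with $n$ large.

By \eqref{eq:Ek1}, the compact set $E_\infty=\bigcap_kE_k$ has positive measure and $\cE(E_\infty)=\Lambda$. Suppose that $f$ is an optimizer for it. Then $c=\int_{E_\infty}\min\{|Wf|,1\}^p$ is positive, and \eqref{eq:Ek1} and \eqref{eq:Ek2} give
\[
\Lambda+y_0\eta_k^2\ge\int_{E_k}|Wf|^p\ge\Lambda+c\eta_k-\eta_k^2 .
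\]
This is false for large $k$.

Finally, let $|\Omega|>0$. By Fubini's theorem, $\Omega\cap(E_\infty+z)$ has positive measure for some $z$. Let $E$ be a compact subset of it of positive measure. Then $\Lambda\le\cE(E)\le\cE(E_\infty+z)=\Lambda$, and an optimizer for $E$ would be one for $E_\infty+z$. By covariance there is none.
\end{proof}

\subsubsection{A bounded domain without optimizers}

We shall attach thinner and thinner pieces to a domain, so that each piece raises the supremum. The next lemma ensures that no fixed function can profit from all of them.

\begin{lemma}\label{lem:small}
There is $\sigma=\sigma_d>0$ with the following property. Let $|\Omega|>0$, let $\ell>\cE(\Omega)$, and let $P$ be an orthogonal projection of finite rank. Then there is $\rho=\rho(\Omega,\ell,P)>0$ such that
\[
|Z|\le\rho,\quad\|f\|=1,\quad\|Pf\|^2\ge1-\sigma\qquad\Longrightarrow\qquad\int_{\Omega\cup Z}|Wf|^p<\ell .
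\]
\end{lemma}

\begin{proof}
Choose $\sigma\in(0,1)$ with $2C_0\sigma^{p/2-1}\le\Lambda$. Suppose that the implication fails for $f_n$ and $Z_n$ with $|Z_n|\to0$, and apply Proposition~\ref{prop:decouple}. Since $P$ is compact, $m_0\ge\|P\phi_0\|^2\ge1-\sigma$. We have $I_n^{00}(\Omega\cup Z_n)\le\cE(\Omega)m_0+o(1)$. By \eqref{eq:U}, the other terms of \eqref{eq:decouple} add up to at most
\[
2C_0(1-m_0)^{p/2}\le\Lambda(1-m_0)\le\cE(\Omega)(1-m_0).
\]
Hence $\ell\le\cE(\Omega)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Let $\theta=\theta_0$, and let $B_r$ be the open ball of radius $r$ about the origin of $\R^d$.

\smallskip\noindent\textbf{Step 1.} \textit{Choice of a level.}
If $F,G$ are unit vectors with $\|\Re\cX(F,G)\|_p^p\ge\Lambda/2$, then $[G]\gtrsim1$ by Proposition~\ref{prop:refined}, and so $\|WG\|_p\gtrsim1$ by Corollary~\ref{cor:three}(ii). We can therefore fix unit vectors $F,G$, then a large open cube $Q=(-R,R)^d$, and then a number $\ell$, such that
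\begin{equation}\label{eq:level}
\Lambda<\ell<\int_{\R^d\times Q}|\Re\cX(F,G)|^p+2^{-p}\theta\int_{Q\times Q}|WG|^p .
\end{equation}

\smallskip\noindent\textbf{Step 2.} \textit{The effect of a thin piece.}
Let $\cU$ be the family of finite unions of open boxes contained in $Q$. For a set $\Omega$ and $\lambda>0$ define
\[
v(\Omega,\lambda)=\inf_{r>0}\ \sup\bigl\{\cE(\Omega\cup(B_r\times U)):U\in\cU,\ |U|\le\lambda\bigr\}.
\]
The supremum is nondecreasing in $r$, and $v$ is nondecreasing in both arguments, with $v(\Omega,\lambda)\ge\cE(\Omega)$. We claim that $v(\Omega,\cdot)$ is continuous on $(0,\infty)$.

Let $\lambda'<\lambda$ and fix $r$, a unit vector $f$, and $U\in\cU$ with $|U|\le\lambda$. Cut $U$ by hyperplanes $\xi_1=\mathrm{const}$ into $N$ pieces $U^i$ of equal measure. Keep the $\lfloor N\lambda'/\lambda\rfloor$ pieces for which $\int_{(B_r\times U^i)\setminus\Omega}|Wf|^p$ is largest. Their union has measure at most $\lambda'$, and it retains at least the fraction $\lfloor N\lambda'/\lambda\rfloor/N$ of $\int_{\Omega\cup(B_r\times U)}|Wf|^p$. Letting $N\to\infty$ gives
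\[
\frac{\lambda'}\lambda\,v(\Omega,\lambda)\le v(\Omega,\lambda')\le v(\Omega,\lambda),
\]
which proves the claim.

\smallskip\noindent\textbf{Step 3.} \textit{The initial domain.}
Let $O_n=(Q\times Q)\cap(S_n^\theta\cup\{|x-\xi|<1/n\})$. This open set contains the origin and has negligible boundary. It is connected, because the convex part near the diagonal meets every slab. We claim that for large $n$
\begin{equation}\label{eq:start}
v(O_n,1/n)<\ell<v(O_n,|Q|).
\end{equation}
For any $U_n\in\cU$ with $|U_n|\le1/n$, the sequence $\one_{O_n\cup(B_{1/n}\times U_n)}-\theta\one_{Q\times Q}$ is slice-null. So the first inequality follows from Lemma~\ref{lem:thin}(i) and $\Lambda<\ell$.

For the second, fix $n$ and $r$ and test with $2^{-1/2}(G+D_sF)$ as $s\to0$. This is a profile decomposition with $U_{00}=\frac12WG$, $U_{10}=\Re\cX(F,G)$ and $\Psi^{10}(x,\xi)=(sx,\xi)$. By \eqref{eq:decouple},
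\[
\cE(O_n\cup(B_r\times Q))\ge\int_{\R^d\times Q}|\Re\cX(F,G)|^p+2^{-p}\int_{O_n}|WG|^p .
\]
The right-hand side does not depend on $r$, and by \eqref{eq:level} it exceeds $\ell$ for large $n$. Fix $n$ satisfying \eqref{eq:start} and put $\Omega_1=O_n$.

\smallskip\noindent\textbf{Step 4.} \textit{Induction.}
Let $P_k$ be the projection onto the first $k$ vectors of an orthonormal basis of $L^2(\R^d)$, and let $r_0=1$. Suppose that $\Omega_k\supseteq\Omega_1$ is a bounded connected open set with negligible boundary, and that $v(\Omega_k,\lambda)<\ell$ for some $\lambda>0$. Then $\cE(\Omega_k)<\ell<v(\Omega_k,|Q|)$. By Step 2 there are $\lambda<\lambda'$ with
\[
\ell-1/k<v(\Omega_k,\lambda)\le v(\Omega_k,\lambda')<\ell .
\]
Choose $0<r_k\le r_{k-1}/2$ so small that
\begin{equation}\label{eq:rk}
|B_{r_k}\times Q|\le\rho(\Omega_k,\ell,P_k),\qquad\sup_{U\in\cU,\ |U|\le\lambda'}\cE(\Omega_k\cup(B_{r_k}\times U))<\ell .
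\end{equation}
By the definition of $v$, there is $U_k\in\cU$ with $|U_k|\le\lambda$ and $\cE(\Omega_k\cup(B_{r_k}\times U_k))>\ell-1/k$. Adding finitely many thin boxes, we arrange that $U_k$ is connected and contains $0$, while still $|U_k|<\lambda'$. Then
\[
\Omega_{k+1}=\Omega_k\cup(B_{r_k}\times U_k)
\]
is a bounded connected open set with negligible boundary, and $\cE(\Omega_{k+1})>\ell-1/k$. Moreover, $v(\Omega_{k+1},\lambda'-|U_k|)<\ell$ by \eqref{eq:rk}, so the induction continues.

\smallskip\noindent\textbf{Step 5.} \textit{Conclusion.}
The set $\Omega=\bigcup_k\Omega_k$ is open and connected, and $\cE(\Omega)\ge\ell$. For every $k$,
\[
\Omega_k\subseteq\Omega\subseteq\Omega_k\cup(B_{r_k}\times Q).
\]
So $\Omega$ is bounded and $|\partial\Omega|\le|B_{r_k}\times Q|\to0$. Given a unit vector $f$, choose $k$ with $\|P_kf\|^2\ge1-\sigma$. Lemma~\ref{lem:small} and \eqref{eq:rk} give $\int_\Omega|Wf|^p<\ell$. Hence $\cE(\Omega)=\ell$, and this value is not attained.
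\end{proof}

\end{document}
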